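\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=35mm,bottom=35mm,left=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\ce}{\mathcal C^\infty}
\newcommand{\del}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
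\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[LCK manifolds with $c_1^{BC}=0$]{Locally conformally Kähler manifolds with vanishing first Bott-Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact locally conformally Kähler manifold with vanishing first Bott-Chern class is either Kähler or Vaisman. This proves a conjecture of Barbaro and Otiman, and removes the Vaisman hypothesis from Istrati's version of the Beauville-Bogomolov decomposition. We obtain the same dichotomy whenever the anticanonical bundle has a semipositive, possibly singular, metric with trivial multiplier ideal. The integrability condition is optimal, and semipositivity cannot be replaced by nefness.
\end{abstract}
\maketitle

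\section{Introduction}

The vanishing of the first Chern class largely determines the geometry of a compact Kähler manifold: there are Ricci-flat metrics \cite{Yau}, a finite cover decomposes into standard factors \cite{Bea}, and deformations are unobstructed. Following Tosatti \cite{To}, an arbitrary compact complex manifold $X$ is called Calabi-Yau if its first Chern class $c_1^{BC}(X)$ in Bott-Chern cohomology is zero. In this generality no comparable theory exists, and the canonical bundle need not even be torsion.

Let $X$ be a compact connected complex manifold of dimension $n\geq 2$. A Hermitian metric $\Omega$ on $X$ is \textit{locally conformally Kähler} (LCK) if
\[d\Omega=\theta\wedge\Omega,\qquad d\theta=0.\]
One calls $\theta$ the \textit{Lee form} and $[\theta]\in H^1(X,\RR)$ a \textit{Lee class}. The metric is \textit{Vaisman} if $\theta$ is non-zero and parallel. The vector field $B$ dual to $\theta$ and $JB$ then generate the \textit{Lee group}, a subgroup of $\Aut(X)$ that is the same for all Vaisman metrics \cite{Ts}. We call $X$ Kähler, LCK or Vaisman when it admits a metric of that kind.

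Istrati \cite{Is23} showed that the Kähler theory has a counterpart for Vaisman Calabi-Yau manifolds, including a Beauville-Bogomolov decomposition. She also raised the question of what happens for LCK manifolds, where no further examples were known. Barbaro and Otiman \cite{BO} conjectured that there are none. They verified this for the known families of LCK manifolds, for LCK manifolds with potential of dimension at least $3$, and for invariant structures on solvmanifolds. They also proved that an LCK metric which is both Chern-Ricci flat and Gauduchon is Vaisman. We prove the conjecture:

\begin{theoremA}\label{thm: A}
A compact LCK manifold with $c_1^{BC}(X)=0$ is either Kähler or Vaisman.
\end{theoremA}

Consequently, the structure theory of \cite{Is23} holds without the Vaisman hypothesis:

\begin{theoremA}\label{thm: B}
Let $X$ be a non-Kähler compact LCK manifold with $c_1^{BC}(X)=0$.
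\begin{enumerate}
\item The group $\Aut_0(X)$ is an elliptic curve.
\item Some finite étale cover of $X$ is a definite principal elliptic orbi-bundle, in the sense of \cite[Def.~2.3]{Is23}, over a product $A\times\prod_iY_i$. Here $A$ is an abelian variety, and each $Y_i$ is a simply connected projective orbifold without branch divisor, with holonomy $\mathrm{SU}(n_i)$ or $\mathrm{Sp}(n_i)$.
\item The canonical bundle $K_X$ is holomorphically torsion.
\item The Kuranishi space of $X$ is smooth and universal, and all small deformations of $X$ are Vaisman Calabi-Yau manifolds.
\end{enumerate}
\end{theoremA}

The proof of Theorem \ref{thm: A} uses only the sign of the curvature, and it allows singularities. If a measure $\mu$ on $X$ is written in holomorphic coordinates as $e^{-H}d\lambda$, with $d\lambda$ the Lebesgue measure, put $\rho_\mu:=\ddb H$. For $\mu=\Omega^n$ this is the Chern-Ricci form $\rho_\Omega$. We call $\mu$ \textit{admissible} if it is finite and the local weights $H$ are plurisubharmonic (psh). Thus an admissible measure is a singular Hermitian metric on $K_X^{-1}$ with semipositive curvature and trivial multiplier ideal. Our main result is the following.

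\begin{theoremA}\label{thm: C}
Let $X$ be a non-Kähler compact LCK manifold carrying an admissible measure $\mu$. Then every Lee class of $X$ contains the Lee form of a Vaisman metric, and $\mu$ is invariant under the Lee group.
\end{theoremA}

This applies when $K_X^{-1}$ is Hermitian semipositive, and when $X$ underlies a klt log Calabi-Yau pair. It also sharpens a theorem of J.~Li \cite[Thm.~1.6]{Li}, according to which a compact LCK manifold with nonnegative Chern bisectional curvature is Kähler, is Vaisman, or has a universal cover that splits conformally. One of the first two alternatives always holds, and nonnegative Chern-Ricci curvature suffices for this.

Theorem \ref{thm: C} is sharp in several directions. In every dimension, it becomes false if $e^{-H}\in L^1$ is weakened to $e^{-H}\in L^q$ for all $q<1$. It is also false if $K_X^{-1}$ is only assumed nef, or if $c_1(X)=0$ in real cohomology and $K_X$ is semipositive.

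In the smooth case, we also obtain canonical metrics:

\begin{theoremA}\label{thm: D}
Let $X$ be a non-Kähler compact LCK manifold, let $\tau$ be a Lee class and let $\alpha\in2\pi c_1^{BC}(X)$ be a smooth semipositive form. Then $X$ has a Vaisman metric with Lee class $\tau$ and Chern-Ricci form $\alpha$, unique up to scale.
\end{theoremA}

Theorem \ref{thm: C} is deduced from a general criterion for the existence of Vaisman metrics. On a suitable cover of $X$ we have $\theta=-d\varphi$, and $\omega=e^\varphi\Omega$ is Kähler. We call a holomorphic vector field $Z$ on $X$ \textit{Hamiltonian} if $\iota_Z\omega=i\db f$, where $e^{-\varphi}f$ is a polynomial in $\varphi$ with coefficients in $\ce(X,\CC)$.

\begin{theoremA}\label{thm: E}
Let $(\Omega,\theta)$ be an LCK metric on $X$ with $\theta$ not exact. Let $\mu=p\,\Omega^n$ be a probability measure, with $p>0$ almost everywhere and $p\in L^q$ for some $q>1$. Suppose that the complex flow of a non-zero Hamiltonian holomorphic vector field preserves $\mu$. Then this flow is the Lee group of a Vaisman metric with Lee class $[\theta]$.
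\end{theoremA}

The vector field is produced by an index count. On functions that transform like $\omega$, the operator $f\mapsto\dv_\mu\grad f$ has index zero, and its image consists of functions of mean zero. It therefore has a kernel, although constants are not in its domain. A Bochner formula shows that gradients of elements of the kernel are holomorphic. The polynomials in $\varphi$ are needed to ensure that one of these gradients is non-zero. The formula is the one familiar from Fano manifolds \cite{Fu}, and its use with singular weights is inspired by Berndtsson \cite{Ber1}.

Theorem \ref{thm: E} is proved by combining the invariance of $\mu$ with the compactness of families of psh functions. A growth estimate shows that the flow dilates $\omega$ at a non-zero rate. Recurrence then gives a global potential for $\omega$, and an estimate of Sibony \cite{Si} shows that the flow is equicontinuous. The final averaging step is known \cite{KO,Is19}. Along the way we need $\ddb\varphi$ to be pseudoeffective. Pan, Sheng and You \cite{PSY} recently proved this for all compact LCK manifolds. We give a short independent argument, modelled on Kiselman's minimum principle \cite{Ki}, for the case at hand.

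We do not determine the structure of the LCK manifolds whose anticanonical bundle is only nef. Hopf manifolds suggest that the non-Kähler ones might admit LCK metrics with potential.

Section \ref{sec: cover} introduces the function spaces on the Kähler cover. In Section \ref{sec: field} we construct the vector field, and in Section \ref{sec: flow} we prove Theorem \ref{thm: E}. Section \ref{sec: main} contains the proofs of Theorems \ref{thm: A}--\ref{thm: D}, and Section \ref{sec: ex} the examples showing sharpness.

\subsection*{Convention/Notation}
Vector fields are of type $(1,0)$ unless called real. For a real $(1,1)$-form $\alpha=i\alpha_{j\bar k}dz^j\wedge d\bar z^k$ we write $|Z|^2_\alpha=\alpha_{j\bar k}Z^j\ov{Z^k}$, even when $\alpha$ is not positive. Objects on $X$ are identified with their lifts to a cover. The unit disk is $\Delta$, and $C$ denotes a constant that may change from line to line.

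\section{Functions on the Kähler cover}\label{sec: cover}

In Sections \ref{sec: cover}--\ref{sec: flow} we fix an LCK metric $(\Omega,\theta)$ on $X$ with $\theta$ not exact. Let $\hat X$ be the minimal cover on which $\theta=-d\varphi$, and let $\Gamma$ be its deck group. Then $\varphi\circ\gamma=\varphi+a_\gamma$, with $a_\gamma\neq0$ for every non-trivial $\gamma\in\Gamma$. A function or form $v$ on $\hat X$ is \textit{automorphic} if $\gamma^*v=e^{a_\gamma}v$ for all $\gamma$, that is, if $e^{-\varphi}v$ descends to $X$. Automorphic forms are the forms on $X$ with values in a flat line bundle $L$. The Kähler form $\omega:=e^\varphi\Omega$ is automorphic, while $d\varphi$ and $\Theta:=\ddb\varphi$ descend to $X$.

Recall that a Hermitian metric $\eta$ is \textit{Gauduchon} if $\del\db\eta^{n-1}=0$. Each conformal class contains such a metric, and for it the image of $\tr_\eta\ddb$ on $\ce(X,\RR)$ consists of the functions of mean zero with respect to $\eta^n$ \cite{Ga}.

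Let $\mathcal S$ be the space of functions on $\hat X$ of the form
\begin{equation}\label{eq: poly}
f=e^\varphi\sum_{j=0}^Nf_j\varphi^j,\qquad N\geq0,\quad f_j\in\ce(X,\CC).
\end{equation}
The coefficients $f_j$ are determined by $f$, since $\varphi$ takes infinitely many values on each $\Gamma$-orbit. Put $Df:=e^\varphi\sum_j jf_j\varphi^{j-1}$. The operator $D$ is surjective, and its kernel $\mathcal S_0$ is the space of smooth automorphic functions. The same definition applies to forms. For a non-trivial $\gamma\in\Gamma$ we have $e^{-a_\gamma}\gamma^*=\exp(a_\gamma D)$, so $a_\gamma D$ is the logarithm of $e^{-a_\gamma}\gamma^*$, given by a finite series on each element. Hence $D$ commutes with $\db$, and with pull-back by the lifted flow of any vector field on $X$. Define
\[\mathcal V:=\{f\in\mathcal S\mid\db f=0\},\qquad\mathcal W:=\{f\in\mathcal S\mid \db f\text{ is automorphic}\}=D^{-1}(\mathcal V).\]
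Then $\mathcal V\subset\mathcal W$, and $D$ induces an isomorphism $\mathcal W/\mathcal S_0\cong\mathcal V$.

\begin{lemma}\label{lem: finite}
The space $\mathcal V$ is finite-dimensional.
\end{lemma}
\begin{proof}
We first show that the operator $\db_-g:=\db g-g\,\db\varphi$ is injective on $\ce(X,\CC)$. Let $\eta=e^{-\chi}\omega$ be a Gauduchon metric conformal to $\Omega$. As $\chi-\varphi$ descends to $X$ and $d\eta^{n-1}=-(n-1)d\chi\wedge\eta^{n-1}$, Stokes' theorem gives
\[\int_X\Theta\wedge\eta^{n-1}=\int_X\ddb\chi\wedge\eta^{n-1}=(n-1)\int_Xi\del\chi\wedge\db\chi\wedge\eta^{n-1}>0.\]
If $g\not\equiv0$ and $\db_-g=0$, then $e^{-\varphi}g$ is holomorphic, so $\ddb\log|g|\geq\Theta$. Integrating against $\eta^{n-1}$ gives a contradiction.

The self-adjoint elliptic operator $Q=\db_-^*\db_-$ is therefore invertible, and $Rg:=Q^{-1}\db_-^*(g\,\db\varphi)$ is a compact operator on $L^2(X)$. The function \eqref{eq: poly} is holomorphic precisely when
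\[\db_-f_j+\big(2f_j+(j+1)f_{j+1}\big)\db\varphi=0\quad\text{for all }j,\]
with $f_j=0$ for $j>N$. In that case $(1+2R)f_j=-(j+1)Rf_{j+1}$. By descending induction, all the $f_j$ lie in the generalized eigenspace $E$ of $R$ for the eigenvalue $-\frac12$. This space is finite-dimensional and $R$ is invertible on it. Hence $f\mapsto f_0$ embeds $\mathcal V$ into $E$.
\end{proof}

\begin{definition}
For $f\in\mathcal W$, the vector field $\grad f$ is defined by $\iota_{\grad f}\omega=i\db f$. It descends to $X$. A holomorphic vector field is Hamiltonian if it equals $\grad f$ for some $f\in\mathcal W$.
\end{definition}

\section{Divergence-free vector fields}\label{sec: field}

For a smooth volume form $\nu=e^{-H}d\lambda$ and a smooth vector field $Z$, put $\dv_\nu Z:=\del_jZ^j-Z^j\del_jH$. This is a global function, and $\int_XZ(g)\,\nu=-\int_Xg\,(\dv_\nu Z)\,\nu$ for all $g\in\ce(X,\CC)$.

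\begin{lemma}\label{lem: index}
For every smooth volume form $\nu$ there is $f\in\mathcal W$ such that $Z=\grad f$ is not identically zero and $\dv_\nu Z=0$. For such a field,
\begin{equation}\label{eq: Bochner}
\int_X\big(|\db Z|^2_\Omega+|Z|^2_{\rho_\nu}\big)\,\nu=0.
\end{equation}
\end{lemma}
\begin{proof}
Consider $P:\mathcal W\to\ce(X,\CC)$, $Pf=\dv_\nu\grad f$. On $\mathcal S_0\cong\ce(X,\CC)$ it is a differential operator with the principal symbol of a Laplacian, so it has index $0$. Since $\mathcal W/\mathcal S_0\cong\mathcal V$, its index on $\mathcal W$ is $\dim\mathcal V$, which is finite by Lemma \ref{lem: finite}. Now $P$ is not surjective, because $\int_X(Pf)\,\nu=0$. Thus $\dim\ker P>\dim\mathcal V$, and any $f\in\ker P\setminus\mathcal V$ has the required properties.

Next, consider the global vector field $Y^j=\ov{Z^k}\,\del_{\bar k}Z^j$. Differentiating, we get
\[\dv_\nu Y=\del_{\bar k}Z^j\,\ov{\del_{\bar j}Z^k}+\ov Z(\dv_\nu Z)+H_{j\bar k}Z^j\ov{Z^k}.\]
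At the centre of normal coordinates for the Kähler metric $\omega$, the matrix $\del_{\bar k}Z^j=\del_{\bar k}\del_{\bar j}f$ is symmetric. So the first term is $|\db Z|^2_\omega$, which equals $|\db Z|^2_\Omega$ by conformal invariance. Integration gives \eqref{eq: Bochner}.
\end{proof}

If $\rho_\nu\geq0$, the field $Z$ is thus holomorphic. This proves the next theorem for smooth $\mu$, which is all that Theorems \ref{thm: A}, \ref{thm: B} and \ref{thm: D} require.

\begin{theorem}\label{thm: field}
If $\mu$ is an admissible measure on $X$, there is a non-zero Hamiltonian holomorphic vector field whose complex flow preserves $\mu$.
\end{theorem}
\begin{proof}
Write $\mu=e^{-h}\Omega^n$, so that $\rho_\Omega+\ddb h\geq0$. Demailly's regularization theorem \cite[Thm.~1.1]{De} provides smooth functions $h_k$ decreasing to $h$, with
\[\rho_\Omega+\ddb h_k\geq-\lambda_k\Omega.\]
Here the $\lambda_k\geq0$ are continuous, and decrease pointwise to a constant multiple of the Lelong number of $h$. In particular they are uniformly bounded and tend to $0$ almost everywhere. The volume forms $\mu_k=e^{-h_k}\Omega^n$ increase to $\mu$, and $\mu_k\geq C^{-1}\Omega^n$.

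Let $\|\cdot\|_k$ be the $L^2$-norm defined by $\Omega$ and $\mu_k$. Lemma \ref{lem: index} gives fields $Z_k\in\grad\mathcal W$ with $\dv_{\mu_k}Z_k=0$, $\|Z_k\|_k=1$ and
\begin{equation}\label{eq: eps}
\|\db Z_k\|_k^2\leq\varepsilon_k:=\int_X\lambda_k|Z_k|^2_\Omega\,\mu_k\leq C.
\end{equation}

Fix a finite atlas. For small $r$, cover $X$ by finitely many coordinate balls $B_\alpha$ of radius $r$, such that the concentric balls $B'_\alpha$ of radius $2r$ have overlap bounded independently of $r$. On $B'_\alpha$, with centre $z_\alpha$, write $\mu_k=e^{-H_k}d\lambda$. The complex Hessian of $H_k+(C+r^{-2})|z-z_\alpha|^2$ is at least $r^{-2}$, and this weight differs from $H_k$ by a uniformly bounded function. Hörmander's estimate \cite[Lemma~4.4.1]{Ho}, applied to each component, gives vector fields $Y_{k,\alpha}$ on $B'_\alpha$ with
\[\db Y_{k,\alpha}=\db Z_k,\qquad\int_{B'_\alpha}|Y_{k,\alpha}|^2_\Omega\,\mu_k\leq Cr^2\int_{B'_\alpha}|\db Z_k|^2_\Omega\,\mu_k,\]
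where $C$ is independent of $k$, $\alpha$ and $r$. The holomorphic fields $Z_k-Y_{k,\alpha}$ are bounded in $L^2(B'_\alpha,d\lambda)$. Hence they are bounded on $B_\alpha$, by a constant depending on $r$ but not on $k$. Summing over $\alpha$ and using \eqref{eq: eps}, we find
\[\varepsilon_k\leq Cr^2\varepsilon_k+C_r\int_X\lambda_k\,d\mu.\]
Fix $r$ with $Cr^2\leq\frac12$. Since $\mu$ is finite, dominated convergence yields $\varepsilon_k\to0$.

It follows that $\int_{B'_\alpha}|Y_{k,\alpha}|^2_\Omega\,\mu_k\to0$. After passing to a subsequence, $Z_k-Y_{k,\alpha}$ converges uniformly on each $B_\alpha$. The limits are also $L^2(d\lambda)$-limits of $Z_k$, so they glue to a holomorphic vector field $Z$. As $\mu_k\leq\mu$, we have $\|Z_k-Z\|_k\to0$, and in particular $Z\neq0$. For $g\in\ce(X,\CC)$,
\[\int_XZ(g)\,d\mu=\lim_k\int_XZ_k(g)\,\mu_k=0.\]
Hence the flows of the real and imaginary parts of $Z$ preserve $\mu$.

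Finally, the $\db$-closed $L$-valued forms $\iota_{Z_k}\omega$ converge in $L^2$ to $\iota_Z\omega$. By Hodge theory their classes converge in the finite-dimensional space $H^1(X,L)$. These classes lie in the linear subspace represented by $\db\mathcal W$, so the limit does too. Since $\mathcal S_0\subset\mathcal W$, the field $Z$ is Hamiltonian.
\end{proof}

\section{Volume preserving flows}\label{sec: flow}

This section proves Theorem \ref{thm: E}. Let $\mu=p\,\Omega^n$ be as in that statement, and let $Z=\grad f\neq0$ be the given holomorphic field, with $f$ of degree $N$ in $\varphi$. Its flow $(\Phi_t)_{t\in\CC}$ satisfies $\del_t(g\circ\Phi_t)=(Zg)\circ\Phi_t$. It lifts to $\hat X$, where it commutes with $\Gamma$. We set
\[c_t:=\varphi\circ\Phi_t-\varphi\in\ce(X,\RR),\qquad\ell:=\int_XZ(\varphi)\,d\mu\in\CC.\]
Since $\mu$ is invariant, $\int_Xc_t\,d\mu=2\Re(\ell t)$.

\subsection{Potentials along the flow}

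The function $\del_{\bar t}(f\circ\Phi_t)=|Z|^2_\omega\circ\Phi_t$ is real. Hence there is a unique smooth real function $u(t,x)=u_t(x)$ on $\CC\times\hat X$ with
\[\del_tu=f\circ\Phi_t,\qquad u_0=0.\]
Each $u_t$ belongs to $\mathcal S$ and has degree at most $N$. Comparing derivatives in $t$, we get
\begin{equation}\label{eq: cocycle}
u_{t+s}=u_s+u_t\circ\Phi_s.
\end{equation}
Writing $\Phi(t,x)=\Phi_t(x)$, we also have
\begin{equation}\label{eq: pullback}
\Phi^*\omega=\omega+\ddb u\qquad\text{on }\CC\times\hat X.
\end{equation}
Indeed, the contraction of either side with $\del_t$ is $i\db(f\circ\Phi)$. The difference is closed and real, so it is pulled back from $\hat X$, and it vanishes on $\{t=0\}$.

By Jensen's formula, the circular means of $u$ are
\begin{equation}\label{eq: Jensen}
U_r:=\frac1{2\pi}\int_0^{2\pi}u_{re^{is}}\,ds=\frac2\pi\int_{|t|<r}\log\frac r{|t|}\;\big(|Z|^2_\omega\circ\Phi_t\big)\,d\lambda(t).
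\end{equation}
They are nonnegative, automorphic and nondecreasing in $r$. For $r\geq1$,
\begin{equation}\label{eq: lower}
U_r\geq\frac2\pi\log r\int_{|t|<1}|Z|^2_\omega\circ\Phi_t\,d\lambda(t).
\end{equation}

The following is a special case of the pseudoeffectivity theorem of \cite{PSY}.

\begin{lemma}\label{lem: psef}
There is $\psi_0\in L^1(X)$ such that $\psi:=\varphi+\psi_0$ is psh on $\hat X$.
\end{lemma}
\begin{proof}
By Lamari's duality lemma \cite[Lemme~3.3]{La}, such a function exists as soon as $\int_X\Theta\wedge\eta^{n-1}\geq0$ for every Gauduchon metric $\eta$. Suppose that this fails for some $\eta$. Then there is $\chi\in\varphi+\ce(X,\RR)$ such that $\tr_\eta\ddb\chi$ is a negative constant $-\kappa$. Put
\[m(y):=\max_X\,e^{-\chi}U_{e^y},\qquad y\in\RR.\]
This function is continuous and nondecreasing, and tends to $+\infty$ by \eqref{eq: lower}. Choose $\varepsilon>0$ and $y_0$ such that, everywhere on $X$,
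\[\varepsilon\tr_\eta(i\del\chi\wedge\db\chi)\leq\frac\kappa2,\qquad\tr_\eta(e^{-\chi}\omega)<\frac\kappa2\,m(y_0).\]
For small $\delta>0$, the function $m(y)^{-\varepsilon}+\delta y$ attains its minimum on $[y_0,\infty)$ at a point $y_1>y_0$. Near $y_1$ we thus have $m\leq e^b$, with equality at $y_1$, where
\[b(y):=-\tfrac1\varepsilon\log\big(m(y_1)^{-\varepsilon}-\delta(y-y_1)\big).\]
Note that $b'>0$ and $b''=\varepsilon(b')^2$.

Let $x_1\in\hat X$ realize the maximum defining $m(y_1)$. On $\CC\times\hat X$, the function $e^{\chi(x)+b(\Re z)}$ touches $G(z,x):=U_{|e^z|}(x)$ from above at $(y_1,x_1)$. Averaging \eqref{eq: pullback} over rotations of $t=e^z$ shows that $\omega+\ddb G\geq0$. Therefore $\omega+\ddb e^{\chi+b}\geq0$ at $(y_1,x_1)$. Every $\xi\in T^{1,0}_{x_1}\hat X$ lifts to a vector $(\zeta,\xi)$ in the kernel of $\del(\chi+b)$, given by $b'\zeta=-2\del\chi(\xi)$. Evaluating on these lifts, we obtain at $x_1$
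\[e^{-\chi}\omega+m(y_1)\big(\ddb\chi+\varepsilon\,i\del\chi\wedge\db\chi\big)\geq0.\]
But our choices make the $\eta$-trace of the left-hand side negative.
\end{proof}

Being quasi-psh, $\psi_0$ lies in every $L^{q'}(\Omega^n)$ with $q'<\infty$. Hence $\psi_0\in L^1(\mu)$.

\begin{lemma}\label{lem: coboundary}
For every $t\in\CC$ we have, almost everywhere,
\begin{equation}\label{eq: coboundary}
c_t=2\Re(\ell t)+\psi_0-\psi_0\circ\Phi_t.
\end{equation}
\end{lemma}
\begin{proof}
The function $\psi\circ\Phi_t-\psi$ descends to $X$, and its $\mu$-integral is $2\Re(\ell t)$. Its mean over a circle $|t|=r$ is nonnegative, as $\psi$ is psh, and has $\mu$-integral zero. So this mean vanishes almost everywhere. Dividing by $r^2$ and letting $r\to0$, we get $Z^j\ov{Z^k}\psi_{j\bar k}=0$ as a distribution. Since $\ddb\psi$ is a positive current, the Cauchy-Schwarz inequality gives $Z^j\psi_{j\bar k}=0$, that is, $\db(Z\psi)=0$. The distribution $Z\psi$ descends to $X$, so it is a constant $\ell'$. Then $\psi\circ\Phi_t-\psi=2\Re(\ell't)$, and integration gives $\ell'=\ell$.
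\end{proof}

\subsection{The dilation rate}

We call a family of measurable functions $g_\alpha$ on $X$ \textit{tight} if $\sup_\alpha\mu\{|g_\alpha|>s\}\to0$ as $s\to\infty$. Sums, products and exponentials of tight families are tight. The product of a tight sequence with a sequence tending to $0$ in measure tends to $0$ in measure. Tightness and convergence in measure do not change if $\mu$ is replaced by the equivalent finite measure $\Omega^n$. Moreover, tightness and convergence to $0$ in measure persist when $g_\alpha$ is replaced by $g_\alpha\circ\Phi_{t_\alpha}$, for arbitrary $t_\alpha$. In particular, by \eqref{eq: coboundary},
\begin{equation}\label{eq: tight}
\text{the family }\big(c_t-2\Re(\ell t)\big)_{t\in\CC}\text{ is tight.}
\end{equation}

We apply these notions coefficientwise to real functions $v=e^\varphi\sum_{j=0}^Nv_j\varphi^j$ with measurable coefficients. We put
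\[\|v\|:=\sum_j\int_X|v_j|\,\Omega^n,\qquad A_tv:=e^{-2\Re(\ell t)}\,v\circ\Phi_t.\]

\begin{lemma}\label{lem: compact}
Let $(v^k)$ be a sequence of such functions.
\begin{enumerate}
\item Assume that $\ell=0$, or that the $v^k$ are automorphic. If $(v^k)$ is tight, or tends to $0$ in measure, then the same holds for $(A_{t_k}v^k)$, for any $t_k\in\CC$.
\item Assume that $(v^k)$ is tight, and that $\|v^k\|<\infty$ and $\ddb v^k\geq-\omega$ for all $k$. Then $(v^k)$ is relatively compact for the norm $\|\cdot\|$. If the $v^k$ are automorphic, then also $v^k\leq Ce^\varphi$ almost everywhere, with $C$ independent of $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from \eqref{eq: tight} and the formula
\[A_tv=e^\varphi\,e^{c_t-2\Re(\ell t)}\sum_j(v_j\circ\Phi_t)(\varphi+c_t)^j.\]

For the second part, let $K\subset\hat X$ be a compact set surjecting onto $X$, and let $\gamma\in\Gamma$ be non-trivial. Inverting a Vandermonde matrix, we see that $\|\cdot\|$ is equivalent to the $L^1$-norm on $K\cup\gamma K\cup\dots\cup\gamma^NK$. Thus it induces the topology of $L^1_{loc}(\hat X)$. A sequence with $\ddb v^k\geq-\omega$ which is bounded in $L^1_{loc}$ is relatively compact in $L^1_{loc}$ and locally uniformly bounded above, by the standard properties of psh functions. So it suffices to bound $\|v^k\|$. If $\|v^k\|\to\infty$ along a subsequence, then $v^k/\|v^k\|$ has a limit point of norm $1$. But it tends to $0$ in measure by tightness, a contradiction.
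\end{proof}

\begin{proposition}\label{prop: ell}
We have $\ell\neq0$.
\end{proposition}
\begin{proof}
Assume that $\ell=0$, and put $M(r):=\max_{|t|\leq r}\|u_t\|$. The logarithms of the functions
\[e^{-\varphi}\big(|Z|^2_\omega\circ\Phi_t\big)=e^{c_t}\big(|Z|^2_\Omega\circ\Phi_t\big)\]
form a tight family, since $Z\neq0$ almost everywhere. The integrals of these functions against $\Omega^n$ are therefore bounded below by a positive constant. By \eqref{eq: Jensen},
\begin{equation}\label{eq: quadratic}
M(r)\geq\|U_r\|\geq C^{-1}r^2.
\end{equation}
We claim that $M(2r)\leq3M(r)$ for all large $r$. This gives $M(r)=O(r^{\log_23})$, which contradicts \eqref{eq: quadratic}.

If the claim fails, there are $r_k\to\infty$ and $|t_k|\leq r_k$ such that
\[M_k:=\|u_{2t_k}\|>3M(r_k).\]
Then $M_k\to\infty$. By \eqref{eq: pullback} and Lemma \ref{lem: compact}(2), we may assume that $v^k:=u_{t_k}/M_k\to v$ and $u_{2t_k}/M_k\to v'$ in norm. We have $\|v\|\leq\frac13$ and $\|v'\|=1$.

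For fixed $s\in\CC$, the identity \eqref{eq: cocycle} gives
\[v^k\circ\Phi_s-v^k=\frac{u_s\circ\Phi_{t_k}-u_s}{M_k}.\]
This tends to $0$ in measure by Lemma \ref{lem: compact}(1). Hence $v\circ\Phi_s=v$ for every $s$. Using \eqref{eq: cocycle} and Lemma \ref{lem: compact}(1) once more,
\[\frac{u_{2t_k}}{M_k}=v^k+v+(v^k-v)\circ\Phi_{t_k}\longrightarrow2v\quad\text{in measure.}\]
Thus $v'=2v$, which is incompatible with the norms.
\end{proof}

\subsection{A global potential}

Dividing $Z$ and $f$ by $\ell$, we assume from now on that $\ell=1$.

\begin{lemma}\label{lem: nolog}
After replacing $\Omega$ by another LCK metric with the same Lee form, we may assume that $f$ is automorphic.
\end{lemma}
\begin{proof}
The field $Z$ acts on the finite-dimensional space $\mathcal V$, on which $\Phi_t^*=\exp(tZ)$, and it commutes with the nilpotent operator $D$. So each eigenvalue $\beta$ of $Z$ has an automorphic eigenvector $e^\varphi g$. Then
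\[c_t-\Re(\beta t)=\log|g|-\log|g|\circ\Phi_t\]
is a tight family, and \eqref{eq: tight} forces $\beta=2$. The only eigenvalue of $\Phi_{i\pi/2}^*$ on $\mathcal V$ is therefore $-1$, and $S:=(1+\Phi^*_{i\pi/2})^{\dim\mathcal V}$ annihilates $\mathcal V$. Now $S\omega$ is an automorphic Kähler form with $\iota_ZS\omega=i\db(Sf)$. As $Df\in\mathcal V$, we have $D(Sf)=S(Df)=0$. We replace $\omega$, $\Omega$ and $f$ by $S\omega$, $e^{-\varphi}S\omega$ and $Sf$.
\end{proof}

This change does not affect $\mu$, $c_t$, $\ell$ or $\psi$. The functions $u_t$ and $U_r$ now refer to the new data, and all the $u_t$ are automorphic.

\begin{proposition}\label{prop: potential}
There is a smooth automorphic function $\sigma$ with $\omega=\ddb\sigma$. Moreover, $A_t\sigma\leq Ce^\varphi$ for all $t\in\CC$.
\end{proposition}
\begin{proof}
Since $\psi_0\in L^1(\mu)$, the Borel-Cantelli lemma gives $\frac1j\psi_0\circ\Phi_{-j}\to0$ almost everywhere. By \eqref{eq: coboundary}, $c_{-j}/j\to-2$ almost everywhere. As $|u_1\circ\Phi_{-j}|\leq Ce^{\varphi+c_{-j}}$, the series
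\[\sigma:=\sum_{j\geq1}u_1\circ\Phi_{-j}\]
converges almost everywhere to a measurable automorphic function. It satisfies $\sigma\circ\Phi_1=\sigma+u_1$, so by \eqref{eq: cocycle},
\begin{equation}\label{eq: sigma}
u_k=\sigma\circ\Phi_k-\sigma\qquad\text{for all }k\in\ZZ.
\end{equation}

We first show that $\sigma$ is psh. For $k\geq0$, put
\[w_k:=e^{-2k}u_k=A_k\sigma-e^{-2k}\sigma.\]
This sequence is tight by Lemma \ref{lem: compact}(1), and $\ddb w_k\geq-e^{-2k}\omega$ by \eqref{eq: pullback}. By Lemma \ref{lem: compact}(2) it is relatively compact in norm. We can therefore choose integers $k_j$, with $m_j:=k_{j+1}-k_j\to\infty$, such that $A_{k_j}\sigma$ converges in measure. Applying $A_{-k_j}$ to $A_{k_{j+1}}\sigma-A_{k_j}\sigma$, we find that $A_{m_j}\sigma\to\sigma$ in measure. Hence $w_{m_j}\to\sigma$ in measure, and by relative compactness also in norm. Thus $\sigma$ agrees almost everywhere with a psh function.

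The functions $A_t\sigma$, $t\in\CC$, now form a tight family of psh functions. By Lemma \ref{lem: compact}(2), they are bounded in norm and satisfy $A_t\sigma\leq Ce^\varphi$.

Let $T:=\omega-\ddb\sigma$. From \eqref{eq: pullback} and \eqref{eq: sigma},
\[\Phi_k^*\omega=T+e^{2k}\,\ddb A_k\sigma,\qquad k\in\ZZ.\]
Letting $k\to-\infty$ shows that $T\geq0$. Hence $0\leq T\leq\Phi_k^*\omega$ for all $k\in\ZZ$, and in particular $T$ has locally bounded coefficients. To prove that $T=0$, it is enough to show that $e^{-\varphi}\Phi_{-k}^*\omega\to0$ in measure as $k\to+\infty$.

For $k\geq0$, the positive forms
\[e^{\varphi}e^{c_k-2k}\,\Phi_k^*\Omega=e^{-2k}\Phi_k^*\omega=e^{-2k}\omega+\ddb w_k\]
have locally uniformly bounded mass. By \eqref{eq: tight}, the functions $|d\Phi_k|_\Omega$, $k\geq0$, form a tight family. The reciprocals of the Jacobians are tight as well, since the invariance of $\mu$ gives $\Omega^n/\Phi_k^*\Omega^n=(p\circ\Phi_k)/p$. By Cramer's rule, $|(d\Phi_k)^{-1}|_\Omega$ is tight, and hence so is $|d\Phi_{-k}|_\Omega=|(d\Phi_k)^{-1}|_\Omega\circ\Phi_{-k}$. Consequently
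\[e^{-\varphi}\Phi_{-k}^*\omega=e^{-2k}\,e^{c_{-k}+2k}\,\Phi_{-k}^*\Omega\longrightarrow0\quad\text{in measure.}\]
Thus $\omega=\ddb\sigma$, and $\sigma$ is smooth by elliptic regularity.
\end{proof}

\subsection{Compactness of the flow}

The next estimate is due to Sibony \cite{Si}. We recall its proof.

\begin{lemma}\label{lem: Sibony}
Let $K\subset\hat X$ be compact and let $b\in\RR$. There is a constant $C$ such that $|g'(0)|_\Omega\leq C$ for every holomorphic map $g:\Delta\to\hat X$ with $g(0)\in K$ and $\sigma\circ g\leq b$.
\end{lemma}
\begin{proof}
Fix a smooth nondecreasing function $\vartheta$ on $[0,\infty)$ with $\vartheta(s)=s$ near $0$ and $\vartheta(s)=1$ for $s\geq1$. Let $z$ be coordinates centred at $g(0)$ and defined on $\{|z|<2\}$, obtained from a fixed finite atlas by a translation and a fixed dilation. Extend $\log\vartheta(|z|^2)$ by zero to $\hat X$. Since $\sigma$ is strictly psh, $\Psi:=\log\vartheta(|z|^2)+\Lambda\sigma$ is psh for a constant $\Lambda>0$ depending only on $K$. The function $\Psi(g(\zeta))-\log|\zeta|^2$ extends subharmonically across $0$, and is at most $\Lambda b$ by the maximum principle. At $\zeta=0$ this reads $\log|(z\circ g)'(0)|^2\leq\Lambda\big(b-\sigma(g(0))\big)$.
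\end{proof}

\begin{proposition}\label{prop: equi}
The field $Z$ has no zeros, and $|d\Phi_t|_\Omega$ is bounded on $X$ uniformly in $t\in\CC$.
\end{proposition}
\begin{proof}
Suppose that $Z$ vanishes at $x_0\in\hat X$, and let $K$ be the closed ball of radius $1$ around $x_0$ for the complete metric $\Omega$. By Proposition \ref{prop: potential}, the functions $\sigma\circ\Phi_{-k}$, $k\geq0$, are uniformly bounded above on a fixed neighbourhood of $K$. Apply Lemma \ref{lem: Sibony} to the images under $\Phi_{-k}$ of small coordinate disks. We get $C_1\geq1$ such that $|d\Phi_{-k}(x)|_\Omega\leq C_1$ whenever both $x$ and $\Phi_{-k}(x)$ lie in $K$. Since $\Phi_{-k}$ fixes $x_0$, following geodesics from $x_0$ shows that it maps the ball of radius $1/(2C_1)$ into $K$. So $c_{-k}$ is bounded on that ball uniformly in $k$. This contradicts the tightness of $c_{-k}+2k$. Hence $Z$ has no zeros.

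By Jensen's formula, $\sigma+U_r$ is the mean of $\sigma\circ\Phi_t$ over $|t|=r$, so it is psh. By \eqref{eq: lower} we can now fix $r$ with $\sigma+U_r\geq e^\varphi$. Lemma \ref{lem: compact} then gives
\[e^{\varphi+c_t-2\Re t}=A_te^\varphi\leq A_t(\sigma+U_r)\leq Ce^\varphi.\]
Together with $c_t=-c_{-t}\circ\Phi_t$, this yields the uniform bound
\begin{equation}\label{eq: bounded}
|c_t-2\Re t|\leq C\qquad\text{on }X,\text{ for all }t\in\CC.
\end{equation}

There is $r_0>0$ such that every $\Omega$-unit vector $\xi$ at any $x\in\hat X$ is tangent to a holomorphic disk $g$ with $g(0)=x$, $g'(0)=r_0\xi$ and $\varphi\circ g\leq\varphi(x)+1$. Given $t$, choose $\gamma\in\Gamma$ so that $\tilde g:=\gamma\circ\Phi_t\circ g$ sends $0$ into a fixed compact set surjecting onto $X$. By \eqref{eq: bounded},
\[\varphi\circ\tilde g-\varphi(\tilde g(0))=\varphi\circ g-\varphi(x)+c_t\circ g-c_t(x)\leq C.\]
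As $\sigma\leq Ce^\varphi$, the function $\sigma\circ\tilde g$ is bounded above independently of $x$, $\xi$ and $t$. Lemma \ref{lem: Sibony} bounds $|\tilde g'(0)|_\Omega=r_0|d\Phi_t(\xi)|_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: E}]
By Proposition \ref{prop: equi} and the Arzelà-Ascoli theorem, the closure $\TT$ of $\{\Phi_t\}$ in the Lie group $\Aut(X)$ is compact and connected. We conclude by averaging, as in \cite{KO,Is19}.

The $\TT$-average of $\theta$ is of the form $\theta'=\theta-dg$, and it is the Lee form of $e^{-g}\Omega$. The $\TT$-average $\Omega'$ of $e^{-g}\Omega$ is then an invariant LCK metric with Lee form $\theta'=-d\varphi'$, where $\varphi'=\varphi+g$. Since $d\varphi'$ is invariant, $Z\varphi'$ is constant. Its $\mu$-integral is $\ell=1$. Hence the Kähler form $\omega'=e^{\varphi'}\Omega'$ satisfies $\mathcal L_{\ov Z}\omega'=\omega'$.

The $(0,1)$-form $\iota_Z\omega'$ is $\db$-closed, and equals its own Lie derivative along $\ov Z$. The $(0,1)$-part of Cartan's formula gives
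\[\iota_Z\omega'=\db(\iota_{\ov Z}\iota_Z\omega')=i\db F,\qquad F:=|Z|^2_{\omega'}>0.\]
The metric $\Omega_V:=\omega'/F=\Omega'/|Z|^2_{\Omega'}$ is $\TT$-invariant and LCK. Its Lee form $-d\log F$ is cohomologous to $\theta$. Since $\iota_Z\Omega_V=i\db\log F$, the real vector field dual to the Lee form is a non-zero constant multiple of $Z+\ov Z$, so it is Killing. A closed one-form dual to a Killing field is parallel. Thus $\Omega_V$ is Vaisman, with Lee group $\{\Phi_t\}$.
\end{proof}

\section{LCK manifolds with $c_1^{BC}\geq0$}\label{sec: main}

\begin{proof}[Proof of Theorem \ref{thm: C}]
Let $(\Omega,\theta)$ be an LCK metric with the given Lee class. As $X$ is not Kähler, $\theta$ is not exact. Normalize $\mu=p\,\Omega^n$ to have mass $1$. The density $p$ is positive, since psh functions are locally bounded above. By the openness theorem \cite{Ber2}, if $H$ is psh and $e^{-H}$ is locally integrable, then $e^{-qH}$ is integrable near each point for some $q>1$. Hence $p\in L^q$ for some $q>1$. Theorem \ref{thm: field} supplies a vector field to which Theorem \ref{thm: E} applies.
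\end{proof}

Every smooth form in $2\pi c_1^{BC}(X)$ equals $\rho_\mu$ for a smooth volume form $\mu$, unique up to scale. If the form is semipositive, then $\mu$ is admissible.

\begin{proof}[Proof of Theorems \ref{thm: A} and \ref{thm: B}]
If $c_1^{BC}(X)=0$, there is a smooth volume form with $\rho_\mu=0$, so Theorem \ref{thm: A} follows from Theorem \ref{thm: C}. The assertions of Theorem \ref{thm: B} are proved for compact Vaisman Calabi-Yau manifolds in \cite[Thm.~5.3, Cor.~5.4, Thm.~5.7]{Is23}. By Theorem \ref{thm: A}, $X$ is such a manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: D}]
Choose a smooth volume form $\mu$ with $\rho_\mu=\alpha$. By Theorem \ref{thm: C}, $\tau$ is the Lee class of a Vaisman metric and $\mu$ is invariant under the Lee group. The theorem of Ornea and Verbitsky \cite[Thm.~4.1]{OV}, in the form \cite[Thm.~5.1]{Is23}, states that for such $\tau$ and $\mu$ there is exactly one Vaisman metric with Lee class $\tau$ and volume form $\mu$. A metric has Chern-Ricci form $\alpha$ precisely when its volume form is a constant multiple of $\mu$, so the statement follows.
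\end{proof}

\begin{corollary}
A compact LCK manifold $X$ is Kähler or Vaisman in each of the following cases.
\begin{enumerate}
\item Some Hermitian metric on $X$, not necessarily LCK, has semipositive Chern-Ricci form. This holds if its Chern bisectional curvature is nonnegative.
\item Some positive power of $K_X^{-1}$ is globally generated. This holds if $\Aut(X)$ acts transitively.
\item There is an effective $\RR$-divisor $E$ such that $(X,E)$ is klt and $c_1^{BC}(X)-[E]$ contains a smooth semipositive form.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first two cases $K_X^{-1}$ has a smooth semipositive metric, which is the third case with $E=0$. Write $E=\sum_je_jE_j$, with local equations $s_j$ for the $E_j$. The hypothesis gives a measure which is locally $e^{-H}\prod_j|s_j|^{-2e_j}d\lambda$, with $H$ smooth and psh. The klt condition says that this measure is finite. It is therefore admissible, and Theorem \ref{thm: C} applies.
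\end{proof}

For LCK metrics that are themselves homogeneous, the conclusion was known, in the stronger form that the metric is Vaisman \cite{GMO}.

\section{Examples}\label{sec: ex}

The following non-Kähler LCK manifolds are not Vaisman. They mark the limits of our results.

\begin{example}
Let $X$ be the blow-up of the Hopf manifold $(\CC^n\setminus\{0\})/\langle2\rangle$ at the image of $(1,0,\dots,0)$. It is LCK by \cite{Tr,Vu}, and $b_1(X)=1$. It is not Vaisman, because it contains rational curves, whereas the Kähler cover of a Vaisman manifold carries a strictly psh function. The form
\[\eta=\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_n}\]
descends to the Hopf manifold, and its polar divisor has multiplicity $n-1$ at the chosen point. Its pull-back to $X$ thus has neither a zero nor a pole along the exceptional divisor. It has no zeros, and has simple poles along a normal crossing divisor $E$. The measure $i^{n^2}\eta\wedge\ov\eta$ has psh weights, and its density lies in $L^q$ for every $q<1$. So the integrability exponent in Theorem \ref{thm: C} is optimal in every dimension. Since $K_X+E\sim0$, klt pairs cannot be replaced by log canonical ones either.
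\end{example}

\begin{example}
Let $X$ be the Hopf surface defined by $(z_1,z_2)\mapsto(\lambda z_1+z_2,\lambda z_2)$, with $0<|\lambda|<1$. It is LCK \cite{GO} and not Vaisman \cite{Bel}. Its tangent bundle is nef \cite[Sect.~6]{DPS}, and hence so is $K_X^{-1}$. Thus nefness does not suffice in Theorem \ref{thm: C}.
\end{example}

\begin{example}
An Inoue surface $X$ of type $S_M$ \cite{In} is a quotient of $\mathbb H\times\CC$, and is LCK \cite{Tr}. It has $b_2(X)=0$, so $c_1(X)=0$ in real cohomology. If $y$ denotes the imaginary part on $\mathbb H$, the volume form $\mu=y^{-1}d\lambda$ descends to $X$ and satisfies $\rho_\mu=\ddb\log y\leq0$. Since $X$ has no non-zero holomorphic vector field, it is not Vaisman. Hence the Bott-Chern class in Theorem \ref{thm: A} cannot be replaced by the de Rham class, and Theorem \ref{thm: C} has no analogue for the opposite sign of the curvature.
\end{example}

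\end{document}
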